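\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\M}{\mathcal{M}^{+}_{0}(\Omega)}
\newcommand{\w}{\mathcal{W}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\del}{\partial}

\begin{document}

\title[Uniqueness and nonuniqueness with sub-natural growth]
{Uniqueness and nonuniqueness for quasilinear equations with sub-natural growth terms in bounded domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Dirichlet problem for $-\Delta_{p,w}u=\sigma u^{q}$, $0<q<p-1$, in a bounded domain, where $\sigma$ is a locally finite measure. Hara characterized the existence of solutions in $L^{r}(\sigma)$ for $r>q$. We extend his criterion to the endpoint $r=q$, and prove that for $q\le r<\infty$ it implies uniqueness among all positive solutions, integrable or not. For $p=2$, uniqueness holds in every bounded domain with no integrability condition. For $p\ne2$ this is false: in a ball, a bounded and an unbounded solution can coexist, and the set of coefficients for which the problem is solvable is not closed under addition. For the unweighted operator in dimension at least two, we find all $r$ for which the existence of a solution in $L^{r}(\sigma)$ implies uniqueness.
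\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Fix a bounded domain $\Omega\subset\R^{n}$, exponents $1<p<\infty$ and $0<q<p-1$, and a $p$-admissible weight $w$. This paper concerns positive solutions of
\begin{equation}\label{eqn:main}
\begin{cases}
-\Delta_{p,w}u=\sigma u^{q} & \text{in $\Omega$},\\
u=0 & \text{on $\del\Omega$}.
\end{cases}
\end{equation}
Here $\Delta_{p,w}u=\operatorname{div}(w|\nabla u|^{p-2}\nabla u)$, and $\sigma\ne0$ belongs to the class $\M$ of nonnegative locally finite measures that vanish on sets of $(p,w)$-capacity zero.

The measure $u^{q}\sigma$ may be infinite, so the boundary condition needs an interpretation. We use that of Hara \cite{H}. For $\mu\in\M$, let $\w\mu$ be the least nonnegative $(p,w)$-superharmonic function with Riesz measure $\mu$, and let $\w\mu\equiv\infty$ if there is none. We call $\w\mu$ a \textit{potential} if $\w\mu\not\equiv\infty$. The Riesz measure of $u$ is written $\mu[u]$.

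\begin{definition}
A \textit{supersolution} to \eqref{eqn:main} is a positive $(p,w)$-superharmonic function $v$ with $\mu[v]\ge v^{q}\sigma$. A \textit{subsolution} is a potential $u$ with $\mu[u]\le u^{q}\sigma$. A \textit{solution} is a function that is both, that is, a positive potential $u$ with $u=\w(u^{q}\sigma)$.
\end{definition}

For $p=2$ this is the usual integral equation with the Green kernel. The minimal solutions constructed in \cite{H} are solutions in this sense. So are positive weak solutions that belong to $H^{1,p}_{0}(\Omega;w)$ or vanish continuously on $\del\Omega$.

The main theorem of \cite{H} states that, for $0<\gamma<\infty$, a supersolution in $L^{\gamma+q}(\sigma)$ exists if and only if an energy condition holds, or equivalently a weighted norm inequality. There is then a minimal solution. Uniqueness is obtained in \cite{H} for $\gamma=1$, within $H_{0}^{1,p}(\Omega;w)$. The constants there blow up as $\gamma\to0$. The endpoint $\gamma=0$ was treated by Cao and Verbitsky \cite{CV} for $\Omega=\R^{n}$, and by Quinn and Verbitsky \cite{QV} for $p=2$.

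Uniqueness has also been studied in these two cases. Brezis and Kamin \cite{BK} proved it for bounded solutions when $p=2$ and $\Omega=\R^{n}$. Phuc and Verbitsky \cite{PV} proved it in $\R^{n}$ for $1<p<n$, among all reachable solutions. For $p=2$, Verbitsky \cite{V} proved it among all solutions in uniform domains; see Shwe, Hirata and Seesanea \cite{SHS} for several sublinear terms. The proofs in \cite{PV,V,SHS} use matching two-sided pointwise estimates, which are not available in our setting. These results suggest that \eqref{eqn:main} should never have more than one solution. We show that this is true for $p=2$ and false for $p\neq2$, and we determine which integrability conditions restore it.

Throughout, we write
\[
s=p-1,\qquad \theta=\frac{q}{p-1}\in(0,1).
\]
Our first theorem adds the endpoint and unrestricted uniqueness to \cite[Theorem 1.1]{H}.

\begin{theorem}\label{thm:main}
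Let $0\le\gamma<\infty$. The following are equivalent.
\begin{enumerate}[label=(\arabic*)]
\item There is a supersolution to \eqref{eqn:main} in $L^{\gamma+q}(\sigma)$.
\item There is a constant $C_{2}$ such that
\[
\|\w(|f|\sigma)\|_{L^{\gamma+q}(\sigma)}\le C_{2}\|f\|_{L^{(\gamma+q)/q}(\sigma)}^{1/s},\quad\forall f\in L^{(\gamma+q)/q}(\sigma).
\]
\item In the case $\gamma>0$,
\begin{equation}\label{eqn:energy}
\int_{\Omega}(\w\sigma)^{\frac{\gamma+q}{1-\theta}}\,d\sigma<\infty.
\end{equation}
In the case $\gamma=0$, there is a constant $C_{3}$ such that
\begin{equation}\label{eqn:endpoint}
\|\w\nu\|_{L^{q}(\sigma)}\le C_{3}\,\nu(\Omega)^{1/s},\quad\forall\nu\in\M.
\end{equation}
\item Problem \eqref{eqn:main} has exactly one solution $u$, and this solution belongs to $L^{\gamma+q}(\sigma)$.
\end{enumerate}
When these hold, every subsolution lies below every supersolution. For $\gamma=0$, the best constants satisfy
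\begin{equation}\label{eqn:constants}
\|u\|_{L^{q}(\sigma)}^{1-\theta}\le C_{2}\le C_{3}\le(1-\theta)^{-1/q}\|u\|_{L^{q}(\sigma)}^{1-\theta}.
\end{equation}
\end{theorem}

In two further situations no condition on $\sigma$ is needed.

\begin{theorem}\label{thm:linear}
Let $u$ be a subsolution and $v$ a supersolution to \eqref{eqn:main}. If $p=2$, or if $u$ is bounded, then $u\le v$ in $\Omega$. Thus \eqref{eqn:main} has at most one bounded solution, and at most one solution if $p=2$.
\end{theorem}

The next theorem shows that the remaining hypotheses cannot be dropped.

\begin{theorem}\label{thm:counter}
Let $w=1$, $n\ge2$, $p\ne2$ and $0<q<p-1$.
\begin{enumerate}[label=(\roman*)]
\item In every bounded $C^{2}$ domain $\Omega$ there is a nonnegative $\sigma\in C(\Omega)$ for which \eqref{eqn:main} has both a bounded solution and an unbounded solution.
\item In every such domain there are nonnegative $\sigma_{1},\sigma_{2}\in C(\Omega)$ such that $\w\sigma_{1}$ and $\w\sigma_{2}$ are bounded, while $\w(\sigma_{1}+\sigma_{2})\equiv\infty$. Problem \eqref{eqn:main} has a bounded solution for $\sigma_{1}$ and for $\sigma_{2}$, but no supersolution for $\sigma_{1}+\sigma_{2}$.
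\item If $p\le n$, there are a bounded domain $\Omega$ and a nonnegative $\sigma\in L^{\infty}_{\mathrm{loc}}(\Omega)$ for which \eqref{eqn:main} has two different solutions that belong to $L^{r}(\sigma)$ for all $0<r<q$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:range}
Let $w=1$, $n\ge2$ and $0<r\le\infty$. Consider the following assertion: for every bounded domain $\Omega\subset\R^n$ and every $\sigma$, if \eqref{eqn:main} has a solution in $L^{r}(\sigma)$, then it has no other solution. This assertion is true if and only if
\[
p=2,\qquad\text{or}\qquad q\le r<\infty,\qquad\text{or}\qquad p>n\ \text{ and }\ r<\infty.
\]
\end{corollary}

\begin{remark}
In $\R^{n}$, solvability without integrability requirements is characterized by the finiteness of two potentials of Wolff type \cite{CV}, a condition preserved under sums of measures. We give no criterion of that generality. By Theorem \ref{thm:counter}(ii), for $p\ne2$ no condition preserved under sums can be such a criterion, even in a ball. The same holds for bounded solutions, and for the equation $-\Delta_{p}u=\sigma$.
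\end{remark}

The main new tool for Theorem \ref{thm:main} is a Picone-type inequality involving three potentials. The examples start from a theorem of Wolff \cite{W} and Lewis \cite{L}. They use the idea by which Llorente, Manfredi and Wu \cite{LMW} showed that $p$-harmonic measure is not subadditive; see also \cite{ALV}.

\subsection*{Organization of the paper}
Section \ref{sec:prelim} lists the facts that we quote. Section \ref{sec:comparison} proves Theorem \ref{thm:linear}, and Section \ref{sec:picone} proves Theorem \ref{thm:main}. Section \ref{sec:layers} studies oscillating boundary data and measures concentrated near the boundary. Sections \ref{sec:smooth} and \ref{sec:holes} construct the examples.

\subsection*{Notation}
\begin{itemize}
\item $\A(P):=|P|^{p-2}P$ and $M(P,Q):=(\A(P)-\A(Q))\cdot(P-Q)$ for $P,Q\in\R^{n}$. Note that $M(P,Q)>0$ unless $P=Q$.
\item $dw:=w\,dx$, $\T:=\R/\mathbb{Z}$, and $\one_{F}$ is the indicator function of $F$.
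\item $\mu_{<k}:=\mu_{1}+\dots+\mu_{k-1}$ for a sequence of measures $\{\mu_{j}\}$.
\end{itemize}
Superharmonic means $(p,w)$-superharmonic. A nonnegative function is identified with the measure having that Lebesgue density.

\section{Preliminaries}\label{sec:prelim}

For nonlinear potential theory we refer to \cite{HKM}. A nonzero nonnegative superharmonic function is quasicontinuous, finite quasieverywhere, and locally bounded away from zero.

Let $S_{c}$ be the set of compactly supported $\nu\in\M$ such that $\w\nu$ is bounded and belongs to $H^{1,p}_{0}(\Omega;w)$. This class is closed under restriction to Borel sets. For $\nu\in S_{c}$ and quasicontinuous $\varphi\in H^{1,p}_{0}(\Omega;w)$,
\begin{equation}\label{eqn:weak}
\int_{\Omega}\A(\nabla\w\nu)\cdot\nabla\varphi\,dw=\int_{\Omega}\varphi\,d\nu.
\end{equation}
The following facts hold for $\mu\in\M$. The first three are in \cite[Theorems 3.1, 3.6 and Proposition 3.10]{H}, and the fourth is \cite[Lemma 5.1 and Theorem 5.2]{H}. The last is the estimate of Kilpel\"ainen and Mal\'y \cite{KM2}, in the weighted form stated in \cite[Theorem 2.2]{H}.

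\begin{enumerate}[label=(P\arabic*)]
\item $\w$ is monotone, and $\w(t^{s}\mu)=t\w\mu$ for $t>0$. If $v\ge0$ is superharmonic and $\mu[v]\ge\mu$, then $\w\mu\le v$.
\item If $0\le f_{j}\uparrow f$ $\mu$-a.e.\ and $f\in L^{1}_{\mathrm{loc}}(\mu)$, then $\w(f_{j}\mu)\uparrow\w(f\mu)$.
\item There are increasing compact sets $F_{j}$, whose union has full $\mu$-measure, such that $\one_{F_{j}}\mu\in S_{c}$. We call these measures \textit{approximations} of $\mu$.
\item If $u=\w\mu$ is bounded and $t\ge0$, then $u^{1+t}\le(1+t)\w(u^{st}\mu)$. Every supersolution to \eqref{eqn:main} satisfies $v\ge((1-\theta)\w\sigma)^{1/(1-\theta)}$.
\item If $u\ge0$ is superharmonic in $B(x,2R)$, then
\[
C^{-1}\mathbf{W}^{R}(x)\le u(x)\le C\Big(\inf_{B(x,R)}u+\mathbf{W}^{2R}(x)\Big),
\]
where $\mathbf{W}^{R}(x)=\int_{0}^{R}\big(t^{p}\mu[u](B(x,t))/w(B(x,t))\big)^{1/s}\,dt/t$.
\end{enumerate}

If $v$ is a supersolution, then $\w(v^{q}\sigma)\le v$ is again a supersolution. Thus we may always replace a supersolution by a smaller one that is a potential. The next lemma records two standard iterations; compare \cite{CV,H,V}.

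\begin{lemma}\label{lem:iteration}
Let $v$ be a supersolution to \eqref{eqn:main}.
\begin{enumerate}[label=(\roman*)]
\item If $u$ is a subsolution and $u\le tv$ $\sigma$-a.e.\ for some $t>0$, then $u\le v$ in $\Omega$.
\item There is a solution $u\le v$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) We have $\mu[u]\le t^{q}v^{q}\sigma\le\mu[t^{\theta}v]$, so $u\le t^{\theta}v$ in $\Omega$. Repeating this gives $u\le t^{\theta^{j}}v$ for all $j$.

(ii) Choose a compact set $F$ with $0\ne\one_{F}\sigma\in S_{c}$, and put
\begin{equation}\label{eqn:iteration}
u_{0}=\epsilon\,\w(\one_{F}\sigma),\qquad u_{j+1}=\w(u_{j}^{q}\sigma).
\end{equation}
Since $q<s$, for small $\epsilon>0$ we have $\epsilon^{s}\le u_{0}^{q}$ on $F$. Then $u_{0}\le u_{1}$, and the sequence increases. For small $\epsilon$ we also have $\epsilon^{s}\le v^{q}$ on $F$, so $u_{j}\le v$ for all $j$. By (P2), the limit is a solution.
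\end{proof}

If $\w\sigma$ is bounded, a large multiple of it is a supersolution. So in that case \eqref{eqn:main} has a bounded solution.

\section{Comparison of Riesz measures}\label{sec:comparison}

The following lemma is an analogue of the comparison and domination principles of Bedford and Taylor \cite{BT}. The measures need not be finite.

\begin{lemma}\label{lem:BT}
Let $u=\w\mu$ and $v=\w\omega$ be potentials.
\begin{enumerate}[label=(\roman*)]
\item $\omega(\{u>v+c\})\le\mu(\{u>v+c\})$ for every $c\ge0$.
\item If $u\le v$ $\mu$-a.e., then $u\le v$ in $\Omega$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take approximations $\mu_{i}$ and $\omega_{j}$, with potentials $u_{i}$ and $v_{j}$.

(i) Let $c'>c$. Test the equations of $u_{i}$ and $v_{j}$ with $\min\{1,(u_{i}-v_{j}-c')_{+}/\epsilon\}$, subtract, and let $\epsilon\to0$. Since $M\ge0$, we get
\[
\omega_{j}(\{u_{i}>v+c'\})\le\omega_{j}(\{u_{i}>v_{j}+c'\})\le\mu_{i}(\{u_{i}>v_{j}+c'\}).
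\]
Let $j\to\infty$. As $\mu_{i}$ is finite and $u_{i}$ is bounded,
\[
\omega(\{u_{i}>v+c'\})\le\mu_{i}(\{u_{i}\ge v+c'\})\le\mu(\{u>v+c\}).
\]
Now let $i\to\infty$ and $c'\downarrow c$.

(ii) Fix $i$ and $c>0$. Let $\nu_{j}=\one_{\{u_{i}\le v_{j}+c\}}\mu_{i}$ and $z_{j}=\w\nu_{j}\le u_{i}$. The function $(z_{j}-v_{j}-c)_{+}$ vanishes $\nu_{j}$-a.e. Testing the equations of $z_{j}$ and $v_{j}$ with it gives
\[
\int_{\{z_{j}>v_{j}+c\}}M(\nabla z_{j},\nabla v_{j})\,dw\le0.
\]
Hence $z_{j}\le v_{j}+c\le v+c$. By the hypothesis and (P2), $z_{j}\uparrow u_{i}$. Thus $u_{i}\le v+c$ for all $i$ and $c$.
\end{proof}

\begin{lemma}\label{lem:ratio}
Let $0\le\gamma<\infty$. A subsolution $u\in L^{\gamma+q}(\sigma)$ lies below every supersolution $v$.
\end{lemma}

\begin{proof}
We may assume that $v$ is a potential. Put $F=u/v$, $dm=v^{\gamma+q}d\sigma$, and
\[
J(t)=\int_{\{F>t\}}(F-t)^{\gamma}\,dm,\qquad I(t)=\int_{\{F>t\}}(F-t)^{\gamma}F^{q}\,dm\qquad(t>0).
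\]
The function $I$ is nonincreasing, and $I(t)\le\int u^{\gamma+q}d\sigma<\infty$. Lemma \ref{lem:BT}(i), applied to $u$ and $tv$, gives
\[
t^{s}\int_{\{u>tv+c\}}v^{q}\,d\sigma\le\int_{\{u>tv+c\}}u^{q}\,d\sigma.
\]
Take $c=0$ if $\gamma=0$, and integrate against $\gamma c^{\gamma-1}dc$ otherwise. This yields $J(t)\le t^{-s}I(t)$. By Fubini's theorem and $q<s$,
\[
\int(F-t)_{+}^{\gamma+q}\,dm=C\int_{t}^{\infty}(r-t)^{q-1}J(r)\,dr\le C't^{q-s}I(t).
\]
Since $F^{q}\le2^{q}(t^{q}+(F-t)^{q})$ on $\{F>t\}$, it follows that $I(t)\le C''t^{q-s}I(t)$, with $C''$ independent of $t$. So $I(t)=0$ for large $t$, and Lemma \ref{lem:iteration}(i) applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:linear}]
Let $\mu=\mu[u]$. Suppose first that $p=2$, so that $\w$ is countably additive by (P2) and (P3). Let $\mu_{k}$ be the restriction of $\mu$ to the set $\{2^{k}v<u\le2^{k+1}v\}$. By (P1), on this set we have
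\[
\w\mu_{k}\le2^{(k+1)q}v\le2^{q}2^{-k(1-q)}u.
\]
By Lemma \ref{lem:BT}(ii), $\w\mu_{k}\le2^{q}2^{-k(1-q)}u$ in all of $\Omega$. For a large integer $m$, therefore,
\[
u=\w(\one_{\{u\le2^{m}v\}}\mu)+\sum_{k\ge m}\w\mu_{k}\le2^{mq}v+\frac12u.
\]
Lemma \ref{lem:iteration}(i) gives $u\le v$.

Now let $p$ be arbitrary and $u$ bounded. Then $\mu\le C\sigma$, so (P4) gives $v\ge c_{0}u^{1+t_{0}}$ with $t_{0}=\theta/(1-\theta)$ and some $c_{0}>0$. If $v\ge c_{j}u^{1+t_{j}}$, then $v^{q}\sigma\ge c_{j}^{q}u^{qt_{j}}\mu$. By (P1) and (P4), $v\ge c_{j+1}u^{1+t_{j+1}}$, where
\[
t_{j+1}=\theta t_{j},\qquad\log c_{j+1}=\theta\log c_{j}-\log(1+t_{j+1}).
\]
Since $t_{j}\to0$ and $c_{j}\to1$, we obtain $v\ge u$.
\end{proof}

\section{A Picone-type inequality for three potentials}\label{sec:picone}

To use Lemma \ref{lem:ratio}, we must show that an arbitrary subsolution $u$ is integrable. The approximations $z$ of $u$ need not be subsolutions, because $z/u$ may be small. We compensate by inserting a high power of $z/u$ into the test functions. The required pointwise inequalities are as follows.

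\begin{lemma}\label{lem:algebra}
Let $\alpha\ge1$.
\begin{enumerate}[label=(\roman*)]
\item Let $\gamma>0$. There are $c_{1},c_{2}>0$ such that, for all $P,Q\in\R^{n}$ and $X=\alpha(P-Q)+\gamma P$,
\[
\A(P)\cdot X\ge c_{1}\A(Q)\cdot(X+s(P-Q))+c_{2}(|P|+|Q|)^{p}.
\]
\item There is $\beta\in(0,1]$ such that, for all $P,Q,R\in\R^{n}$ and $X=\alpha(P-Q)+\beta(P-R)$,
\[
(\alpha+\beta+s)\A(P)\cdot X\ge\alpha\A(Q)\cdot(X+s(P-Q))+\beta\A(R)\cdot(X+s(P-R)).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(i) With $\mathrm{B}$ denoting the beta function,
\begin{multline*}
\int_{0}^{1}t^{\alpha-1}(1-t)^{\gamma-1}M(P,tQ)\,dt\\
=\frac{\mathrm{B}(\alpha,\gamma)}{\alpha+\gamma}\A(P)\cdot X-\frac{\mathrm{B}(\alpha+s,\gamma)}{\alpha+s+\gamma}\A(Q)\cdot(X+s(P-Q)).
\end{multline*}
This expression is continuous and $p$-homogeneous in $(P,Q)$. The left side shows that it is positive unless $P=Q=0$. Hence it is at least $c(|P|+|Q|)^{p}$.

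(ii) The left side minus the right side equals
\begin{equation}\label{eqn:difference}
\alpha(\alpha+s)M(P,Q)+\beta(\beta+s)M(P,R)+\alpha\beta Y,
\end{equation}
where $Y=(\A(P)-\A(Q))\cdot(P-R)+(\A(P)-\A(R))\cdot(P-Q)$. We estimate $Y$ by Young's inequality for shifted $N$-functions (cf.\ \cite{DE}), whose short proof we include.

Let $g(t)=(|P|+t)^{p-2}t$. Then $tg'(t)/g(t)$ lies between $1$ and $s$. For $t=|P-Q|$, it is standard that $|\A(P)-\A(Q)|$ is comparable to $g(t)$ and $M(P,Q)$ is comparable to $tg(t)$, with constants depending only on $p$. The same holds for $R$ and $r=|P-R|$. Let $0<\lambda\le1$. Considering the cases $t\le\lambda r$ and $t>\lambda r$, we find
\[
g(t)r+g(r)t\le2\lambda^{\min\{1,s\}}rg(r)+2\lambda^{-\max\{1,s\}}tg(t).
\]
With $\lambda$ small, this gives $|Y|\le(s/\alpha)M(P,R)+C_{0}M(P,Q)$, where $C_{0}=C_{0}(p,\alpha)$. So \eqref{eqn:difference} is nonnegative for $\beta=\min\{1,\alpha/C_{0}\}$.
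\end{proof}

\begin{theorem}\label{thm:picone}
Let $\gamma\ge0$ and $\alpha\ge1$. There are $\beta\in[\gamma,\gamma+1]$ and $C$, depending only on $p$, $\gamma$ and $\alpha$, with the following property. Let $u$ and $v=\w\omega$ be positive potentials, and let $z=\w\nu$ with $0\neq\nu\in S_{c}$. Then
\begin{equation}\label{eqn:picone}
\int_{\Omega}v^{\gamma}\Big(\frac zu\Big)^{\alpha}\Big(\frac zv\Big)^{\beta+s}d\omega
\le C\int_{\Omega}v^{\gamma}\Big(\frac zu\Big)^{\alpha}\Big(\frac zv\Big)^{\beta}d\nu<\infty.
\end{equation}
\end{theorem}

\begin{proof}
Let $\beta=\gamma$ if $\gamma>0$, and take $\beta$ from Lemma \ref{lem:algebra}(ii) if $\gamma=0$. The last integral in \eqref{eqn:picone} is finite, since $\beta\ge\gamma$ and $u,v$ are bounded away from zero on the support of $\nu$.

Take approximations $\mu_{j}$ of $\mu[u]$ and $\omega_{j}$ of $\omega$. For $\epsilon>0$ put $h=\w\mu_{j}+\epsilon$, $k=\w\omega_{j}+\epsilon$, and
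\[
\Theta=z^{\alpha+\beta}h^{-\alpha}k^{\gamma-\beta},\qquad P=\frac{\nabla z}{z},\quad Q=\frac{\nabla h}{h},\quad R=\frac{\nabla k}{k}.
\]
Then $\nabla\Theta=\Theta X$, where $X$ is as in Lemma \ref{lem:algebra}(i) if $\gamma>0$, and as in (ii) if $\gamma=0$. Since $\alpha\ge1$, the functions $\Theta$, $\Theta(z/h)^{s}$ and $\Theta(z/k)^{s}$ belong to $H_{0}^{1,p}(\Omega;w)$, and $z^{s}\Theta(|P|+|Q|+|R|)^{p}\in L^{1}(w)$. By \eqref{eqn:weak},
\begin{align*}
\int\Theta\,d\nu&=\int z^{s}\Theta\,\A(P)\cdot X\,dw,\\
0\le\int\Theta(z/h)^{s}\,d\mu_{j}&=\int z^{s}\Theta\,\A(Q)\cdot(X+s(P-Q))\,dw,\\
\int\Theta(z/k)^{s}\,d\omega_{j}&=\int z^{s}\Theta\,\A(R)\cdot(X+s(P-R))\,dw.
\end{align*}
We claim that
\begin{equation}\label{eqn:approx-picone}
\int\Theta(z/k)^{s}\,d\omega_{j}\le C\int\Theta\,d\nu.
\end{equation}
For $\gamma=0$ this follows at once from Lemma \ref{lem:algebra}(ii). For $\gamma>0$, Young's inequality gives, as in the usual Picone inequality \cite{AH},
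\[
\A(R)\cdot(X+s(P-R))\le|R|^{s}|X+sP|-s|R|^{p}\le C(|P|+|Q|)^{p},
\]
and \eqref{eqn:approx-picone} follows from Lemma \ref{lem:algebra}(i).

All powers of $h$ and $k$ in \eqref{eqn:approx-picone} are nonpositive. Let $j\to\infty$, using Fatou's lemma on the left and dominated convergence on the right. Then let $\epsilon\downarrow0$, using monotone convergence.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
(1) $\Rightarrow$ (4): Let $v\in L^{\gamma+q}(\sigma)$ be a supersolution, which we may take to be a potential. The measure $dm=v^{\gamma+q}d\sigma$ is finite. Let $u\ne0$ be any subsolution, $\nu$ a nonzero approximation of $\mu[u]$, and $z=\w\nu$. Put
\[
\xi=\frac zu\le1,\qquad\eta=\frac zv,\qquad\alpha=1+\frac{q(\gamma+p)}{s-q}.
\]
Since $\mu[v]\ge v^{q}\sigma$ and $\nu\le u^{q}\sigma$, Theorem \ref{thm:picone} shows that $N:=\int\xi^{\alpha}\eta^{\beta+s}dm$ is finite and
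\[
N\le C\int\xi^{\alpha-q}\eta^{\beta+q}\,dm.
\]
Let $\kappa=(\beta+q)/(\beta+s)<1$. As $\beta\le\gamma+1$, our choice of $\alpha$ gives $\alpha-q\ge\alpha\kappa$. So the last integrand is at most $(\xi^{\alpha}\eta^{\beta+s})^{\kappa}$. H\"older's inequality yields $N\le CN^{\kappa}m(\Omega)^{1-\kappa}$, and hence $N\le C'm(\Omega)$. Letting $\nu\uparrow\mu[u]$, we obtain
\[
\int(u/v)^{\beta+s}\,dm\le C'm(\Omega).
\]
Since $\beta+s>\gamma+q$, it follows that $u\in L^{\gamma+q}(\sigma)$. By Lemma \ref{lem:ratio}, $u$ lies below every supersolution. Together with Lemma \ref{lem:iteration}(ii), this proves (4) and the comparison statement.

The implication (4) $\Rightarrow$ (1) is trivial. For $\gamma>0$, the equivalence of (1), (2) and (3) is \cite[Theorem 1.1]{H}. Assume now that $\gamma=0$. We follow the scheme of \cite{CV}, with Lemma \ref{lem:BT} in place of Wolff potentials and maximal functions.

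(1) $\Rightarrow$ (3): Let $v\in L^{q}(\sigma)$ be a supersolution, $\omega=v^{q}\sigma$, and $\nu\in S_{c}$. Since $v\ge\w\omega$, Lemma \ref{lem:BT}(i) gives $t^{s}\omega(\{\w\nu>tv\})\le\nu(\Omega)$ for $t>0$. Hence
\begin{align*}
\int(\w\nu)^{q}\,d\sigma=\int\Big(\frac{\w\nu}{v}\Big)^{q}d\omega
&\le\int_{0}^{\infty}qt^{q-1}\min\{\omega(\Omega),t^{-s}\nu(\Omega)\}\,dt\\
&=\frac{\omega(\Omega)^{1-\theta}\nu(\Omega)^{\theta}}{1-\theta}.
\end{align*}
By approximation this holds for all $\nu\in\M$. Taking for $v$ the solution gives the last inequality in \eqref{eqn:constants}.

(3) $\Rightarrow$ (2): Take $\nu=|f|\sigma$. This also shows $C_{2}\le C_{3}$.

(2) $\Rightarrow$ (1): The increasing sequence \eqref{eqn:iteration} lies in $L^{q}(\sigma)$ and satisfies $\|u_{j+1}\|_{L^{q}(\sigma)}\le C_{2}\|u_{j}\|_{L^{q}(\sigma)}^{\theta}$. Thus $\|u_{j}\|_{L^{q}(\sigma)}^{1-\theta}\le C_{2}$. By (P2), the limit is a solution with the same bound.
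\end{proof}

\begin{remark}
The equivalence of (1) and (2) cannot be extended to $-q<\gamma<0$, because (2) then fails for every nonatomic $\sigma$. Indeed, fix a ball $B$ with $8B\subset\Omega$ and $\sigma(B)>0$. Let $f=\one_{F}/\sigma(F)$, where $F\subset B$ and $\sigma(F)\to0$. The right side of (2) tends to zero, while $\w(f\sigma)\ge c>0$ on $B$ by (P5).
\end{remark}

\section{Boundary layers}\label{sec:layers}

From now on, $w=1$ and $n\ge2$. Fix a nonnegative $\rho\in C_{c}((1,2))$, normalized so that
\[
\psi(t):=\int_{0}^{t}\Big(\int_{r}^{\infty}\rho\Big)^{1/s}dr
\]
equals $1$ for $t\ge2$. Then $-((\psi')^{s})'=\rho$, $\psi$ is nondecreasing, and $\psi(1)>0$.

\begin{lemma}\label{lem:cell}
Let $c\ge0$ and $\phi\in C(\T)$. The problem
\[
-\Delta_{p}V=c\rho(x_{n})\ \text{ in }\{x_{n}>0\},\qquad V=\phi(x_{1})\ \text{ on }\{x_{n}=0\}
\]
has at most one bounded weak solution continuous up to the boundary. For $c=0$ there is such a solution $\hat\phi(x_{1},x_{n})$. It is $1$-periodic in $x_{1}$ and converges uniformly to a constant $E(\phi)$ as $x_{n}\to\infty$. The functional $E$ is monotone and translation invariant, and $E(a\phi+b)=aE(\phi)+b$ for all $a,b\in\R$.
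\end{lemma}

\begin{proof}
We first prove a periodic comparison principle. Let $V_{1}$ and $V_{2}$ be a weak subsolution and a weak supersolution of this equation. Assume that they are bounded, continuous up to the boundary, functions of $(x_{1},x_{n})\in\T\times[0,\infty)$ only, and that $V_{1}\le V_{2}$ on the boundary. Test on $\T\times(0,\infty)$ with $(V_{1}-V_{2}-\epsilon)_{+}\eta(x_{n}/R)$, where $\eta$ is a cutoff equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. For $R\geq4$, Caccioppoli's inequality gives $\int_{\{R<x_{n}<2R\}}|\nabla V_{i}|^{p}\le CR^{1-p}$. Therefore
\[
\int_{\{V_{1}>V_{2}+\epsilon,\ x_{n}<R\}}M(\nabla V_{1},\nabla V_{2})\le\frac CR\int_{\{R<x_{n}<2R\}}(|\nabla V_{1}|^{s}+|\nabla V_{2}|^{s})\le CR^{1-p}.
\]
Letting $R\to\infty$ and $\epsilon\to0$, we get $V_{1}\le V_{2}$.

Now consider all solutions bounded by a given constant, periodic or not. By interior and boundary regularity, this family is equicontinuous. It is invariant under integer translations in $x_{1}$ and all translations in $x_{2},\dots,x_{n-1}$. Its supremum is therefore a periodic subsolution as above, and its infimum is a periodic supersolution. By the comparison principle they coincide, which proves uniqueness.

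For $c=0$, a solution is obtained as a limit of solutions in large half-balls. By periodicity and the interior H\"older estimate, its oscillation on $\{x_{n}=R\}$ tends to zero as $R\to\infty$. Comparison with constants in $\{x_{n}>R\}$ gives the limit $E(\phi)$. The properties of $E$ follow from uniqueness and comparison.
\end{proof}

The assumption $p\ne2$ enters only through the following result, due to Wolff for $p>2$ and to Lewis for $1<p<2$.

\begin{theorem}[\cite{W,L}; see also \cite{LMW}]\label{thm:wolff}
If $p\ne2$, there is a bounded $p$-harmonic function $\Phi(x,y)$ in the upper half-plane, continuous up to the boundary and $1$-periodic in $x$, such that $\Phi\to0$ as $y\to\infty$ and $\int_{0}^{1}\Phi(x,0)\,dx\ne0$.
\end{theorem}

Let $D$ be a bounded $C^{2}$ domain. Write $d(x)=\operatorname{dist}(x,\del D)$, and let $\bar x$ be the nearest boundary point when $d(x)$ is small. Let $\del'D$ be the nonempty relatively open set of boundary points where the normal is not parallel to the first coordinate vector $e_{1}$.

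In the rest of this section $\mu\ge0$ is a bounded function with compact support in $D$. For $g\in C(\del D)$, let $U[\mu,g]=U_{D}[\mu,g]\in C(\overline D)$ be the weak solution of $-\Delta_{p}U=\mu$ with boundary values $g$. It is monotone in $\mu$ and $g$, it commutes with adding constants to $g$, and $U[\mu,0]$ is the potential of $\mu$ in $D$. For nonnegative $f\in C(\del D)$ and small $\delta>0$, define the \textit{layer}
\[
\lambda_{\delta}[f](x)=\delta^{-p}f(\bar x)^{s}\rho(d(x)/\delta).
\]
Parts (i) and (ii) of the next lemma are versions of a lemma of Wolff \cite{W}. Part (iii) says that a thin layer acts as an increase of the boundary data by $f$.

\begin{lemma}\label{lem:homog}
Let $\phi\in C(\T)$ and $g\in C(\del D)$, and let $N\to\infty$ through the integers.
\begin{enumerate}[label=(\roman*)]
\item If $h\in C_{c}(\del'D)$, then $U[\mu,g+h\,\phi(Nx_{1})]\to U[\mu,g+E(\phi)h]$ locally uniformly in $D$.
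\item If $h\in C(\T)$, then $E(h\,\phi(N\cdot))\to E(\phi)E(h)$.
\item Let $U_{\delta}=U[\mu+\lambda_{\delta}[f],g]$. As $\delta\to0$,
\[
\sup_{d(x)\le2\delta}\big|U_{\delta}(x)-g(\bar x)-f(\bar x)\psi(d(x)/\delta)\big|\to0,\qquad
\sup_{d\ge2\delta}\big|U_{\delta}-U[\mu,g+f]\big|\to0.
\]
In particular, $U_{\delta}\le U[\mu,g+f]+o(1)$ uniformly in $D$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The functions $U_{N}$ on the left are uniformly bounded. Let $\xi_{N}\in\del D$, and consider $U_{N}(\xi_{N}+y/N)$. On bounded sets these functions are eventually $p$-harmonic, and their boundary values are equicontinuous. By interior and boundary regularity they are equicontinuous up to the boundary. Along a subsequence, $\xi_{N}\to\xi$ and the functions converge to a bounded $p$-harmonic function in the tangent half-space at $\xi$. Its boundary values are $g(\xi)+h(\xi)\phi(\tau+e'\cdot y)$, where $\tau\in\T$ and $e'$ is the tangential part of $e_{1}$ at $\xi$.

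By Lemma \ref{lem:cell}, the value of the limit at distance $L$ along the inner normal is $g(\xi)+h(\xi)\hat\phi(\tau,L|e'|)$. On the support of $h$, $|e'|$ is bounded away from zero. Hence for each $\epsilon>0$ there is $L$ such that
\[
\limsup_{N\to\infty}\sup_{d(x)=L/N}|U_{N}(x)-g(\bar x)-E(\phi)h(\bar x)|\le\epsilon.
\]
Comparison with $U[\mu,g+E(\phi)h]$ in $\{d>L/N\}$ proves (i).

(ii) Repeat this argument in the half-plane, and use the periodic comparison principle in the last step.

(iii) First, the functions $U_{\delta}\geq\min g$ are uniformly bounded. Suppose instead that $m_{\delta}=\max U_{\delta}\to\infty$ along a sequence. In $\{d\ge2\delta\}$ we have $U_{\delta}\le\max_{d=2\delta}U_{\delta}+U[\mu,0]$. So there are points $x_{\delta}$ with $d(x_{\delta})\le2\delta$ and $U_{\delta}(x_{\delta})/m_{\delta}\to1$. A subsequence of $U_{\delta}(\bar x_{\delta}+\delta y)/m_{\delta}$ converges to a nonzero bounded $p$-harmonic function in a half-space with zero boundary values. This contradicts Lemma \ref{lem:cell}.

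Now let $\xi_{\delta}\in\del D$ converge to $\xi$. Every subsequential limit $V$ of $U_{\delta}(\xi_{\delta}+\delta y)$ is a bounded solution of $-\Delta_{p}V=f(\xi)^{s}\rho(t)$ in the tangent half-space, where $t$ is the distance to its boundary. Its boundary value is $g(\xi)$. By Lemma \ref{lem:cell}, $V=g(\xi)+f(\xi)\psi(t)$. This gives the first limit. The second follows by comparison in $\{d>2\delta\}$.
\end{proof}

We next prove a periodic variant, with three sets, of the covering theorem in \cite{LMW}.

\begin{lemma}\label{lem:three}
Let $p\ne2$ and $0<\epsilon<1/2$. There are continuous functions $a,b,f\colon\T\to[0,1]$ such that
\[
E(a)\le\epsilon,\qquad E(b)\le\epsilon,\qquad E(f)\ge\tfrac12,\qquad\{f>0\}\subset\{a=1\}\cup\{b=1\}.
\]
Both $a$ and $b$ attain the value $1$.
\end{lemma}

\begin{proof}
If $E$ were additive, it would be integration against a translation invariant probability measure on $\T$, contrary to Theorem \ref{thm:wolff}. After subtracting constants and changing signs, we thus find $\phi_{1},\phi_{2}$ with $E(\phi_{1})=E(\phi_{2})=0<E(\phi_{1}+\phi_{2})$.

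Put $\phi_{3}=-\phi_{1}-\phi_{2}$. Since $E(e^{t\phi_{i}})=1+tE(\phi_{i})+O(t^{2})$, the product of these three numbers is less than $1$ for small $t>0$. Multiplying the functions $e^{t\phi_{i}}$ by suitable constants, we get positive $g_{i}\in C(\T)$ with $g_{1}g_{2}g_{3}=1$ and $E(g_{i})<1$ for $i=1,2,3$.

By repeated use of Lemma \ref{lem:homog}(ii), there are integers $N_{1},\dots,N_{m}$ such that $G_{i}=\prod_{j}g_{i}(N_{j}\cdot)$ satisfies $E(G_{i})\le\epsilon$ for $i=1,2,3$. Since $G_{1}G_{2}G_{3}=1$, we may take
\[
a=\min\{1,G_{1}\},\qquad b=\min\{1,G_{2}\},\qquad f=(1-G_{3})_{+}.
\]
If $b<1$ everywhere, then $f\le a$, which is impossible. The same applies with $a$ and $b$ exchanged.
\end{proof}

\section{Nonuniqueness in smooth domains}\label{sec:smooth}

We construct an unbounded potential $u=\w\mu$ such that $\w(u^{-q}\mu)$ is bounded. The measure $\mu$ is a sum of layers, each mostly carried by two sets $\{a=1\}$ and $\{b=1\}$ from Lemma \ref{lem:three}. Later layers make $u$ large over the second set. Division by $u^{q}$ then leaves essentially the first set, whose effect is small.

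\begin{proof}[Proof of Theorem \ref{thm:counter}(i)]
Let $D=\Omega$. Fix $x_{0}\in D$ and a small $\delta_{0}<d(x_{0})$. Choose $\zeta_{k}\in C_{c}(\del'D)$ with values in $[0,1]$, such that $\zeta_{1}=1$ on a nonempty relatively open set and $\zeta_{k+1}=1$ on the support of $\zeta_{k}$. Put
\[
\epsilon_{k}=4^{-k-1},\qquad\tau_{k}=2^{-k\theta}+\epsilon_{k}^{1-\theta},
\]
and let $a_{k},b_{k},f_{k}$ be given by Lemma \ref{lem:three} with $\epsilon=\epsilon_{k}$.

We shall choose integers $N_{k}$ and numbers $\delta_{k}<\delta_{k-1}/2$ inductively. On $\del D$, define
\begin{gather*}
A_{k}=\zeta_{k}a_{k}(N_{k}x_{1}),\qquad B_{k}=\zeta_{k}b_{k}(N_{k}x_{1}),\qquad\chi_{k}=\max\{B_{l}\colon l<k\le l+2^{l}\},\\
F_{k}=\chi_{k}f_{k}(N_{k}x_{1})+\epsilon_{k},\qquad T_{k}=\sum_{l\le k}(l+2^{l}-k)_{+}B_{l},
\end{gather*}
where $l\geq1$, $\chi_{1}=0$ and $T_{0}=0$. The function $\chi_{k}$ depends only on earlier choices. Since $T_{k}\le T_{k-1}-\chi_{k}+2^{k}B_{k}$, we have
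\begin{equation}\label{eqn:T}
T_{k}+F_{k}\le T_{k-1}+2^{k}B_{k}+\epsilon_{k}.
\end{equation}
Let $\mu_{k}=\lambda_{\delta_{k}}[F_{k}]$ and $\nu_{k}=\lambda_{\delta_{k}}[A_{k}+\tau_{k}]$. These are supported in the disjoint sets $L_{k}=\{\delta_{k}\le d\le2\delta_{k}\}$. Set $P_{0}=R_{0}=0$ and
\begin{gather*}
P_{k}=U[\mu_{1}+\dots+\mu_{k},T_{k}],\qquad R_{k}=U[\nu_{1}+\dots+\nu_{k},0],\\
Q_{l,k}=U\big[\mu_{l+1}+\dots+\mu_{k},\tfrac12(l+2^{l}-k)B_{l}\big]\qquad(l\le k\le l+2^{l}).
\end{gather*}

\textit{Step 1.} We claim that if $N_{k}$ is large, and $\delta_{k}$ is then small, the following hold:
\begin{enumerate}[label=(\alph*)]
\item $P_{k}(x_{0})\le P_{k-1}(x_{0})+(2^{k}+2)\epsilon_{k}$.
\item $Q_{l,k}\ge Q_{l,k-1}-\epsilon_{k}$ on $\{d\ge\delta_{l}\}$, whenever $l<k\le l+2^{l}$.
\item $\max R_{k}\le\max\{1,\max R_{k-1}\}+\tau_{k}+3\epsilon_{k}$.
\item $B_{k}$ attains the value $1$, and for $x\in L_{k}$,
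\[
Q_{k,k}(x)\ge2^{k-1}B_{k}(\bar x)-\epsilon_{k},\qquad U[\mu_{k},0](x)\ge\tfrac12\psi(1)F_{k}(\bar x).
\]
\end{enumerate}

As $\delta_{k}\to0$, Lemma \ref{lem:homog}(iii) gives $P_{k}(x_{0})\to U[\mu_{<k},T_{k}+F_{k}](x_{0})$. By \eqref{eqn:T} and Lemma \ref{lem:homog}(i), the upper limit of this value as $N_{k}\to\infty$ is at most $P_{k-1}(x_{0})+(2^{k}+1)\epsilon_{k}$. This proves (a).

In the same iterated limit, the layer $\mu_{k}$ in $Q_{l,k}$ is replaced by the additional boundary value $E(f_{k})\chi_{k}+\epsilon_{k}\ge B_{l}/2$. This proves (b).

For (c), let $H=U[\nu_{<k},A_{k}+\tau_{k}]$. For large $N_{k}$, we have $H\le R_{k-1}+\tau_{k}+2\epsilon_{k}$ on $\{d\ge\delta_{k-1}\}$. Elsewhere $H$ is $p$-harmonic, and $H\le1+\tau_{k}$ on $\del D$. For small $\delta_{k}$, we have $R_{k}\le H+\epsilon_{k}$ in $D$. The maximum principle now gives (c).

The first assertion of (d) holds for large $N_{k}$, since the values of $x_{1}$ on $\{\zeta_{1}=1\}$ include an interval. The second follows from the continuity of $Q_{k,k}$, which does not depend on $\delta_{k}$. The third follows from Lemma \ref{lem:homog}(iii) and $F_{k}\ge\epsilon_{k}$.

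\textit{Step 2.} Let $\mu=\sum\mu_{k}$, $\nu=\sum\nu_{k}$ and $u=\w\mu$. By (a) and (P2), $u(x_{0})<\infty$. Since $\mu\in C(D)$, the potential $u$ is locally bounded by (P5), and hence continuous. By (c), $\w\nu$ is bounded. By (b) and (d),
\begin{equation}\label{eqn:large}
u(x)\ge Q_{k,k+2^{k}}(x)\ge2^{k-1}-\sum_{j\ge k}\epsilon_{j}\ge2^{k-2}\quad\text{if $x\in L_{k}$ and $B_{k}(\bar x)=1$}.
\end{equation}
So $u$ is an unbounded solution to \eqref{eqn:main} with $\sigma:=u^{-q}\mu\in C(D)$.

We claim that, with $C$ independent of $k$,
\begin{equation}\label{eqn:strength}
F_{k}(\bar x)u(x)^{-\theta}\le C(A_{k}(\bar x)+\tau_{k}),\quad\forall x\in L_{k}.
\end{equation}
If $B_{k}(\bar x)=1$, this follows from \eqref{eqn:large}. In all cases, (d) bounds the left side by $CF_{k}(\bar x)^{1-\theta}$, which suffices if $A_{k}(\bar x)=1$. In the remaining case $F_{k}(\bar x)=\epsilon_{k}$, because $\zeta_{k}=1$ on the support of $\chi_{k}$. Then the left side is at most $C\epsilon_{k}^{1-\theta}$.

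Raising \eqref{eqn:strength} to the power $s$ gives $\sigma\le C^{s}\nu$. Thus $\w\sigma$ is bounded, and \eqref{eqn:main} also has a bounded solution.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:counter}(ii)]
Keep $\zeta_{1},a_{k},b_{k},f_{k}$ as above. With new sequences $N_{k}$ and $\delta_{k}$, let
\[
\sigma_{1}=\sum_{k}\lambda_{\delta_{k}}[\zeta_{1}a_{k}(N_{k}x_{1})],\qquad\sigma_{2}=\sum_{k}\lambda_{\delta_{k}}[\zeta_{1}b_{k}(N_{k}x_{1})].
\]
Then $\sigma_{1}+\sigma_{2}\ge\sum\mu_{k}$, where now $\mu_{k}=\lambda_{\delta_{k}}[\zeta_{1}f_{k}(N_{k}x_{1})]$. As in Step 1, we can arrange (c), with $\tau_{k}=0$, for the partial sums of both $\sigma_{1}$ and $\sigma_{2}$. We can also arrange (b), with $\zeta_{1}$ in place of each $B_{l}$. Then $\w\sigma_{1}$ and $\w\sigma_{2}$ are bounded, while
\[
\w(\sigma_{1}+\sigma_{2})(x_{0})\ge2^{l-1}U[0,\zeta_{1}](x_{0})-1,\quad\forall l\ge1.
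\]
Hence $\w(\sigma_{1}+\sigma_{2})(x_{0})=\infty$. A potential with continuous density is finite everywhere by (P5), so $\w(\sigma_{1}+\sigma_{2})\equiv\infty$. By (P4), there is no supersolution for $\sigma_{1}+\sigma_{2}$.
\end{proof}

\section{Nonuniqueness in perforated domains}\label{sec:holes}

Let $p\le n$ and $p\ne2$. To make $\int u^{r-q}d\mu[u]$ finite for $r<q$, we concentrate each layer near finitely many points, where $u$ is then very large. Small holes around some of these points supply the boundary for the next layer.

\begin{lemma}\label{lem:concentration}
Let $D$ and $\mu$ be as in Section \ref{sec:layers}. Let $\omega_{j}$ and $\omega$ be bounded nonnegative functions supported in a compact set $Z\subset D$, with $\omega_{j}\to\omega$ weakly as measures. Then $U[\mu+\omega_{j},0]\to U[\mu+\omega,0]$ locally uniformly in $D\setminus Z$.
\end{lemma}

\begin{proof}
Write $U_{j}=U[\mu+\omega_{j},0]$. The total masses are bounded, so testing with $\min\{U_{j},t\}$ gives $\int|\nabla\min\{U_{j},t\}|^{p}\le Ct$. By the Poincar\'e inequality, $\inf_{B}U_{j}$ is bounded in $j$ for each ball $B\Subset D$. By (P5), the $U_{j}$ are locally uniformly bounded in $D\setminus Z$. By the maximum principle they are uniformly bounded near $\del D$. Hence they are equicontinuous on compact subsets of $\overline D\setminus Z$.

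A sequence of nonnegative superharmonic functions that is bounded on some ball has a subsequence converging a.e.\ to a superharmonic function \cite[Theorem 1.17]{KM1}. The Riesz measures then converge weakly \cite[Theorem 3.1]{TW}. In our case every such limit has Riesz measure $\mu+\omega$, so it is a locally bounded weak solution by (P5). It vanishes continuously on $\del D$, and therefore equals $U[\mu+\omega,0]$.
\end{proof}

Since $p\le n$, the function $\Lambda(r)=\int_{r}^{1}t^{(1-n)/s}dt$ tends to infinity as $r\to0$. Given finitely many distinct points $z_{i}\in D$, masses $m_{i}>0$ and a large number $L$, put
\[
\ell_{i}(x)=\frac{\Lambda(|x-z_{i}|)}{L},\quad\Gamma_{i}=Lm_{i}^{1/s},\quad S_{i}=\{2\le\ell_{i}\le3\},\quad H_{i}=\{\ell_{i}\ge5\}.
\]
The balls $\{\ell_{i}\ge1/2\}$ shrink to their centers as $L\to\infty$. Let $\pi_{i}$ be the measure of mass $m_{i}$ on the shell $S_{i}$, radial about $z_{i}$, under which $\ell_{i}$ is uniformly distributed. Fix a nonzero continuous function $\zeta$ on the unit sphere, with values in $[0,1]$, that vanishes near $\pm e_{1}$. Let $\zeta^{i}$ be its translated and dilated copy on $\del H_{i}$.

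\begin{lemma}\label{lem:shell}
There is $c=c(n,p,\zeta)\in(0,1)$ such that each of the following holds for all sufficiently large $L$.
\begin{enumerate}[label=(\roman*)]
\item If $U\ge0$ is superharmonic in $\{1/2<\ell_{i}<4\}$ and $\mu[U]\ge\pi_{i}$, then $U\ge c\Gamma_{i}$ on $\{1\le\ell_{i}\le3\}$.
\item Fix $t_{j}>0$, and fix $\mu$ whose support contains no $z_{j}$. Then
\[
ct_{i}\Gamma_{i}\le U\Big[\mu+\sum_{j}t_{j}^{s}\pi_{j},0\Big]\le c^{-1}t_{i}\Gamma_{i}\quad\text{on }\{\ell_{i}\ge1\}.
\]
\item If $U\ge0$ is $p$-harmonic in $\{1/2<\ell_{i}<5\}$ with continuous boundary values $\zeta^{i}$ on $\del H_{i}$, then $U\ge c$ on $S_{i}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The function $\Gamma_{i}\Psi(\ell_{i})$ has Riesz measure $\pi_{i}$ away from $z_{i}$ if
\[
-|\mathbb{S}^{n-1}|\,(|\Psi'|^{p-2}\Psi')'=\one_{(2,3)}.
\]
This equation involves neither $L$ nor $m_{i}$. Comparison with its solution satisfying $\Psi(1/2)=\Psi(4)=0$ proves (i).

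For (ii), fix a small ball $B=B(z_{i},R)$. The potential of $t_{i}^{s}\pi_{i}$ in $B$ is
\[
V=|\mathbb{S}^{n-1}|^{-1/s}\,t_{i}\Gamma_{i}\int_{\Lambda(R)/L}^{\ell_{i}}\min\{1,(3-\ell)_{+}\}^{1/s}\,d\ell,
\]
which is comparable to $t_{i}\Gamma_{i}$ on $\{\ell_{i}\ge1\}$. The function $U$ in (ii) satisfies $V\le U\le V+\max_{\del B}U$ in $B$. The last term stays bounded as $L\to\infty$, by the first paragraph of the proof of Lemma \ref{lem:concentration}.

For (iii), let $r$ be the radius of $H_{i}$. There is $c'=c'(n,p)>0$ such that $\ell_{i}>4$ in $B(z_{i},(1+2c')r)$ for large $L$. By comparison, scaling and the strong minimum principle, $U$ is at least a fixed positive constant on $\del B(z_{i},(1+c')r)$. Outside this sphere, compare $U$ with a multiple of $\ell_{i}-1/2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:counter}(iii)]
Let $C_{p}=2^{1/s}$. Starting from $t_{1}=1$, define
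\[
\tau_{k}=\frac{t_{k}}{2C_{p}},\qquad K_{k}=8c^{-4}\tau_{k}^{1-1/\theta},\qquad y_{k}=\frac{2C_{p}K_{k}}{c},\qquad t_{k+1}=\frac{c\tau_{k}}{K_{k}}.
\]
Then $\tau_{k}<1/2$ and $K_{k},y_{k}>1$. We shall construct:
\begin{itemize}
\item decreasing smooth domains $D_{k}$ and increasing domains $G_{k}\Subset D_{k}$;
\item nonzero nonnegative functions $g_{k}\in C_{c}(\del'D_{k})$;
\item bounded densities $\mu_{k}',\mu_{k}''\ge0$ with compact support in $G_{k+1}\setminus\overline{G_{k}}$.
\end{itemize}
We write $\mu_{k}=\mu_{k}'+\mu_{k}''$, $\nu_{k}=\mu_{k}'+\tau_{k}^{s}\mu_{k}''$, and
\[
P_{k}=U_{D_{k}}[\mu_{<k},2C_{p}g_{k}],\qquad R_{k}=U_{D_{k}}[\nu_{<k},t_{k}g_{k}].
\]
Start with $D_{1}=B(0,1)$, $G_{1}=B(0,1/2)$ and $g_{1}=\zeta$.

\textit{Step 1: the measures.} Suppose that $D_{k}$, $G_{k}$, $g_{k}$ and the earlier measures are given. Take $a,b,f$ from Lemma \ref{lem:three} with $\epsilon=\min\{\tau_{k},1/y_{k}\}$, and put $\phi_{y}=(a^{s}+y^{s}b^{s})^{1/s}$. Since $\phi_{y}\le C_{p}\min\{1+yb,a+y\}$ and $\phi_{1}\ge f$,
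\[
E(\phi_{y_{k}})\le2C_{p},\qquad E(\phi_{\tau_{k}})\le t_{k},\qquad E(\phi_{1})\ge\tfrac12.
\]
Let $\mu'=\lambda_{\delta}[g_{k}a(Nx_{1})]$ and $\mu''=\lambda_{\delta}[g_{k}b(Nx_{1})]$ in $D_{k}$. Then $\mu'+y^{s}\mu''=\lambda_{\delta}[g_{k}\phi_{y}(Nx_{1})]$. Take $N$ large and then $\delta$ small. Both measures are then nonzero, the set $\{d\le2\delta\}$ misses $\overline{G_{k}}$, and by Lemma \ref{lem:homog} the following hold on $\overline{G_{k}}$:
\begin{equation}\label{eqn:three-ineq}
\begin{aligned}
X_{k}&:=U_{D_{k}}[\mu_{<k}+\mu'+y_{k}^{s}\mu'',0]<P_{k}+2^{-k},\\
Y_{k}&:=U_{D_{k}}[\nu_{<k}+\mu'+\tau_{k}^{s}\mu'',0]<R_{k}+2^{-k},\\
Z_{k}&:=U_{D_{k}}[\mu'+\mu'',0]>\tfrac12U_{D_{k}}[0,g_{k}]-2^{-k}.
\end{aligned}
\end{equation}
Approximate $\mu'$ and $\mu''$ weakly by finite sums of point masses $m_{i}$ at distinct points $z_{i}\in\{\delta<d<2\delta\}$. Index these by disjoint nonempty sets $I_{k}'$ and $I_{k}''$, respectively. Put
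\[
\mu_{k}'=\sum_{i\in I_{k}'}\pi_{i},\qquad\mu_{k}''=\sum_{i\in I_{k}''}\pi_{i}.
\]
By Lemma \ref{lem:concentration}, if the approximation is fine enough, then \eqref{eqn:three-ineq} remains true with $\mu_{k}',\mu_{k}''$ in place of $\mu',\mu''$ for all large $L$. From now on, $X_{k},Y_{k},Z_{k}$ refer to these new measures.

Fix $L$ so large that the balls $\{\ell_{i}\ge1/2\}$ are disjoint and lie in $D_{k}\setminus\overline{G_{k}}$, that Lemma \ref{lem:shell} holds (part (ii) for each of $X_{k},Y_{k},Z_{k}$), and that
\begin{equation}\label{eqn:L}
c^{3}\tau_{k}\Gamma_{i}\ge4,\qquad c\Gamma_{i}\ge\max\{1,2^{k}\mu_{k}(D_{k})\}^{k}\qquad(i\in I_{k}'\cup I_{k}'').
\end{equation}
This is possible because $\mu_{k}(D_{k})=\sum m_{i}$ does not depend on $L$.

\textit{Step 2: the next domain.} Let $D_{k+1}=D_{k}\setminus\bigcup_{i\in I_{k}''}H_{i}$. Define $g_{k+1}=K_{k}\Gamma_{i}\zeta^{i}$ on $\del H_{i}$ for $i\in I_{k}''$, and $g_{k+1}=0$ on $\del D_{k}$. Put $V_{k}=U_{D_{k+1}}[\mu_{k},0]$. Choose a domain $G_{k+1}\Subset D_{k+1}$ containing $\overline{G_{k}}$, the set $\{V_{k}\ge2^{-k}\}$, and the shells $\{1/2\le\ell_{i}\le4\}$ for all $i\in I_{k}'\cup I_{k}''$.

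By Lemma \ref{lem:shell}(ii) and the definitions of $y_{k}$ and $t_{k+1}$, we have $X_{k}\ge2C_{p}g_{k+1}$ and $Y_{k}\ge t_{k+1}g_{k+1}$ on $\del D_{k+1}$. By comparison, $P_{k+1}\le X_{k}$ and $R_{k+1}\le Y_{k}$ in $D_{k+1}$. Therefore
\begin{gather}
P_{k+1}\le P_{k}+2^{-k},\qquad R_{k+1}\le R_{k}+2^{-k}\quad\text{on }G_{k},\label{eqn:upper}\\
R_{k+1}\le c^{-1}\tau_{k}\Gamma_{i}\quad\text{on }S_{i},\ i\in I_{k}''.\label{eqn:upper-shell}
\end{gather}
By Lemma \ref{lem:shell}(i) and (ii), $V_{k}\ge c\Gamma_{i}\ge c^{2}Z_{k}$ on each sphere $\{\ell_{i}=1\}$, $i\in I_{k}'\cup I_{k}''$. Both functions are $p$-harmonic outside these spheres and vanish on $\del D_{k}$. Hence
\begin{equation}\label{eqn:lower}
V_{k}\ge c^{2}Z_{k}\ge\tfrac12c^{2}U_{D_{k}}[0,g_{k}]-2^{-k}\quad\text{on }G_{k}.
\end{equation}

\textit{Step 3: the limit.} Let $\Omega=\bigcup G_{k}$. This is a bounded domain contained in every $D_{k}$. The densities $\mu=\sum\mu_{k}$ and $\nu=\sum\nu_{k}\le\mu$ are locally bounded in $\Omega$. Let $u=\w\mu$ and $v=\w\nu\le u$, with potentials taken in $\Omega$.

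By (P1), $\w\mu_{<k}\le P_{k}$ and $\w\nu_{<k}\le R_{k}$. So \eqref{eqn:upper} gives $u(0)<\infty$, and $v\le R_{k+1}+1$ on $G_{k+1}$. In particular, $u$ is a solution to \eqref{eqn:main} with $\sigma:=u^{-q}\mu\in L^{\infty}_{\mathrm{loc}}(\Omega)$.

Since $V_{k}<2^{-k}$ on $\del G_{k+1}$, comparison gives $u\ge V_{k}-2^{-k}$ in $G_{k+1}$. Let $i\in I_{k}''$. Use this inequality and \eqref{eqn:lower} with $k+1$ in place of $k$, and then Lemma \ref{lem:shell}(iii) and \eqref{eqn:L}. We obtain
\[
u\ge\tfrac12c^{3}K_{k}\Gamma_{i}-1\ge\tfrac14c^{3}K_{k}\Gamma_{i}\quad\text{on }S_{i}.
\]
By \eqref{eqn:upper-shell} and \eqref{eqn:L}, $v\le2c^{-1}\tau_{k}\Gamma_{i}$ on $S_{i}$. The definition of $K_{k}$ now yields
\begin{equation}\label{eqn:gap}
v\le\tau_{k}^{1/\theta}u\quad\text{on the support of }\mu_{k}''.
\end{equation}
Consequently
\[
v^{q}\sigma=(v/u)^{q}\mu\le\sum_{k}(\mu_{k}'+\tau_{k}^{s}\mu_{k}'')=\mu[v],
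\]
so $v$ is a supersolution. By Lemma \ref{lem:iteration}(ii) there is a solution below $v$. It differs from $u$ by \eqref{eqn:gap}.

Finally, let $0<r<q$. By Lemma \ref{lem:shell}(i), $u\ge c\Gamma_{i}$ on every shell $S_{i}$. By \eqref{eqn:L}, $\int u^{r-q}d\mu_{k}$ is finite for all $k$, and is at most $2^{-k}$ when $k\ge1/(q-r)$. Thus $\int u^{r}d\sigma=\sum_{k}\int u^{r-q}d\mu_{k}<\infty$. The smaller solution belongs to $L^{r}(\sigma)$ as well.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:range}]
The assertion holds for $p=2$ by Theorem \ref{thm:linear}, and for $q\le r<\infty$ by Theorem \ref{thm:main}. If $p\ne2$, Theorem \ref{thm:counter} shows that it fails for $r=\infty$, and for $r<q$ when $p\le n$.

It remains to treat $p>n$ and $r<q$. Let $v\in L^{r}(\sigma)$ be a solution. It is a supersolution for the measure $\sigma'=\one_{\{v\le1\}}\sigma$, and $v\in L^{q}(\sigma')$. So $\sigma'$ satisfies \eqref{eqn:endpoint}. The measure $\sigma-\sigma'$ is finite. It also satisfies \eqref{eqn:endpoint}, because Morrey's inequality and \eqref{eqn:weak} give $\sup\w\nu\le C\nu(\Omega)^{1/s}$. Hence $\sigma$ satisfies \eqref{eqn:endpoint}, and Theorem \ref{thm:main} applies with $\gamma=0$.
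\end{proof}

\begin{thebibliography}{99}

\bibitem{ALV} M.~Akman, J.~Lewis and A.~Vogel, On a theorem of Wolff revisited, \textit{J. Anal. Math.} 146 (2022), 487--530.

\bibitem{AH} W.~Allegretto and Y.~X.~Huang, A Picone's identity for the $p$-Laplacian and applications, \textit{Nonlinear Anal.} 32 (1998), 819--830.

\bibitem{BT} E.~Bedford and B.~A.~Taylor, A new capacity for plurisubharmonic functions, \textit{Acta Math.} 149 (1982), 1--40.

\bibitem{BK} H.~Brezis and S.~Kamin, Sublinear elliptic equations in $\R^{n}$, \textit{Manuscripta Math.} 74 (1992), 87--106.

\bibitem{CV} D.~Cao and I.~E.~Verbitsky, Nonlinear elliptic equations and intrinsic potentials of Wolff type, \textit{J. Funct. Anal.} 272 (2017), 112--165.

\bibitem{DE} L.~Diening and F.~Ettwein, Fractional estimates for non-differentiable elliptic systems with general growth, \textit{Forum Math.} 20 (2008), 523--556.

\bibitem{H} T.~Hara, Quasilinear elliptic equations with sub-natural growth terms in bounded domains, \textit{NoDEA Nonlinear Differential Equations Appl.} 28 (2021). Statement numbers refer to arXiv:2005.14377.

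\bibitem{HKM} J.~Heinonen, T.~Kilpel\"ainen and O.~Martio, \textit{Nonlinear Potential Theory of Degenerate Elliptic Equations}, Dover, 2006.

\bibitem{KM1} T.~Kilpel\"ainen and J.~Mal\'y, Degenerate elliptic equations with measure data and nonlinear potentials, \textit{Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4)} 19 (1992), 591--613.

\bibitem{KM2} T.~Kilpel\"ainen and J.~Mal\'y, The Wiener test and potential estimates for quasilinear elliptic equations, \textit{Acta Math.} 172 (1994), 137--161.

\bibitem{L} J.~L.~Lewis, Note on a theorem of Wolff, in \textit{Holomorphic Functions and Moduli I}, Math. Sci. Res. Inst. Publ. 10, Springer, 1988, 93--100.

\bibitem{LMW} J.~G.~Llorente, J.~J.~Manfredi and J.-M.~Wu, $p$-harmonic measure is not additive on null sets, \textit{Ann. Sc. Norm. Super. Pisa Cl. Sci. (5)} 4 (2005), 357--373.

\bibitem{PV} N.~C.~Phuc and I.~E.~Verbitsky, Uniqueness of entire solutions to quasilinear equations of $p$-Laplace type, arXiv:2208.13272.

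\bibitem{QV} S.~Quinn and I.~E.~Verbitsky, A sublinear version of Schur's lemma and elliptic PDE, \textit{Anal. PDE} 11 (2018), 439--466.

\bibitem{SHS} T.~T.~Shwe, K.~Hirata and A.~Seesanea, Dirichlet problem for Lane--Emden type equations with several sublinear terms, arXiv:2605.07283.

\bibitem{TW} N.~S.~Trudinger and X.-J.~Wang, On the weak continuity of elliptic operators and applications to potential theory, \textit{Amer. J. Math.} 124 (2002), 369--410.

\bibitem{V} I.~E.~Verbitsky, Global pointwise estimates of positive solutions to sublinear equations, arXiv:2203.02531.

\bibitem{W} T.~H.~Wolff, Gap series constructions for the $p$-Laplacian, \textit{J. Anal. Math.} 102 (2007), 371--394.

\end{thebibliography}

\end{document}
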